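\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{\mathbb{L}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\On}{\mathrm{O}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\metneg}{\mathrm{MET}^{<0}}
\newcommand{\metnc}{\mathrm{MET}^{\mathcal{NC}}}
\newcommand{\piq}{\pi^{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\theoremstyle{definition}
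\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{rmk}{Remark}

\title{\Large\bf Negatively curved bundles up to the dimension of the fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed $n$-manifold, $n\geq 11$, with hyperbolic fundamental group and a Riemannian metric without conjugate points. We show that the orbit map from $\Diff_0(M)$ to the space of all such metrics is injective on $\pi_i\otimes\Q$ for $1<i<n-4$. This was known for $i$ up to about $n/3$. The bound is optimal for every odd $n\geq 11$, and within two of optimal for even $n\geq 20$. The main step is a vanishing theorem, in the same range, for the rational homotopy groups of the homeomorphism group of an aspherical manifold.
\end{abstract}

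\section{Introduction}
Let $M$ be a closed connected smooth manifold and $\Diff_0(M)$ the group of its diffeomorphisms homotopic to the identity. A smooth $M$-bundle is \emph{negatively curved} if its fibers carry a continuous family of metrics of negative sectional curvature. Farrell and Ontaneda \cite{FO2} classify the fiber homotopically trivial ones by a space $\cT^{<0}(M)$, which lies in a homotopy fibration
\begin{equation}\label{fibration}
\metneg(M)\to\cT^{<0}(M)\xrightarrow{\mathfrak F}B\Diff_0(M).
\end{equation}
Here $\metneg(M)$ is the space of negatively curved metrics. The connecting map of \eqref{fibration} at a metric $g$ is the orbit map $\Phi^g(f)=f_*g$. Its kernel on homotopy groups records which bundles over spheres are negatively curved.

The orbit map is defined more generally for $g$ in the space $\metnc(M)\supset\metneg(M)$ of metrics without conjugate points. Bustamante, Farrell and Jiang \cite[Theorem 1]{BFJ} proved that, if $\pi_1M$ is hyperbolic, it is injective on $\pi_i\otimes\Q$ for $1<i<\min\{\frac{n-10}{2},\frac{n-8}{3}\}$, where $n=\dim M$. They also showed that injectivity can fail in certain degrees $i>n$ \cite{BFJ2}. We determine the largest range that is valid in all high dimensions.

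\begin{theorem}\label{main}
Let $(M,g)$ be a closed Riemannian $n$-manifold without conjugate points, with $n\geq 11$ and $\pi_1M$ hyperbolic. Then
\[
\Phi^g_*:\pi_i\Diff_0(M)\otimes\Q\to\pi_i(\metnc(M),g)\otimes\Q
\]
is injective for all $1<i<n-4$.
\end{theorem}

The range of \cite{BFJ} is empty for $n\leq 14$, so Theorem \ref{main} contains that result.

\begin{theorem}\label{sharp}
Let $n\geq 11$ be odd and $i=n-4$, or let $n\geq 20$ be even and $i=n-2$. There is a closed real hyperbolic $n$-manifold $(M,g)$ for which the kernel of $\Phi^g_*:\pi_i\Diff_0(M)\to\pi_i\metneg(M)$ contains an element of infinite order.
\end{theorem}

The bound in \cite{BFJ} comes from Igusa's stability theorem \cite{Igu}, which is used there both for discs and for $M$ itself. For discs the optimal rational range is now known \cite{KRW}. Most of this paper is spent on $M$.

\begin{theorem}\label{top}
Let $M$ be a closed aspherical smooth $n$-manifold, $n\geq 11$, whose fundamental group satisfies the Farrell--Jones conjectures in $K$- and $L$-theory. Then $\pi_i\Top(M)\otimes\Q=0$ for $1<i<n-4$.
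\end{theorem}

Hyperbolic groups satisfy these conjectures \cite{BLR,BL}. We also obtain the formula of Farrell and Hsiang \cite{FH} in the larger range, so that Theorem \ref{main} produces new classes of infinite order in spaces of metrics.

\begin{coro}\label{coro}
Let $(M,g)$ be as in Theorem \ref{main} and $1<i<n-4$. Then $\pi_i\Diff_0(M)\otimes\Q$ is $\bigoplus_{j\geq1}H_{i+1-4j}(M;\Q)$ if $n$ is odd, and zero if $n$ is even. If $g$ is negatively curved, then $\mathfrak F$ induces the zero map on $\pi_{i+1}\otimes\Q$.
\end{coro}

\begin{rmk}
For even $n$ we do not decide the degrees $i=n-4$ and $i=n-3$. By (D1) below, a negatively curved bundle of infinite order over $S^{i+1}$ would in these degrees be topologically nontrivial, contrary to a conjecture of Farrell and Ontaneda \cite[Conjecture 1.1]{FG}.
\end{rmk}

\subsection*{Comments on other related work}
\begin{enumerate}
\item To prove Theorem \ref{top} we add many handles to a manifold and compare the homology of the resulting moduli space with that of a group of matrices. This strategy is due to Weiss \cite{Wei2}. It was developed for discs in \cite{KuRW,Kra,KRW} and for solid tori in \cite{BRW,FME}. We know of no earlier result in a comparable range for closed aspherical manifolds. Two features of our argument make general fundamental groups accessible. We divide the moduli spaces by $h$-cobordisms, after which no invariant theory is needed, and we replace the identification of a map to $L$-theory by a count of dimensions.

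\item Our results disagree in one degree with the preprint of Fernandes and Mu\~noz-Ech\'aniz \cite{FME}. Proposition \ref{key}(b) implies that $\pi_kB\Diff_\partial(S^1\times D^{2m})\otimes\Q$ is finite dimensional for $m\geq5$ and $3\leq k\leq 2m-3$. This agrees with \cite[Theorem A]{FME} for $k\leq 2m-4$. For $k=2m-3$ that theorem asserts infinite dimension, and the upper bounds for the concordance stable range in \cite{FME} concern the same degree. We use nothing from \cite{FME}, and we have not located the source of the discrepancy. We reach the degree $2m-3$ through Lemma \ref{retract} and the last assertion of Lemma \ref{compare}. It is used only for the case $n$ odd, $i=n-5$ of Theorems \ref{main} and \ref{top} and Corollary \ref{coro}.

\item The idea of using the Gromov boundary to reduce the structure group to $\Top(D^n)$ is from \cite{BFJ}. The argument there treats the map from a unit tangent sphere to the boundary as a homeomorphism. This amounts to the divergence of geodesic rays, which is not known for all metrics without conjugate points (see \cite{CKW}). Our proof only uses that this map is cell-like.

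\item Theorem \ref{sharp} follows the method of \cite{BFJ2}, which rests on \cite{FJ,FO1}, with the Pontryagin--Weiss classes of \cite{KRW} as input.
\end{enumerate}

Section \ref{background} collects known results. Section \ref{outline} reduces Theorems \ref{main} and \ref{top} to a topological statement, proved in Section \ref{proofkey} and the Appendix, and a geometric one, proved in Section \ref{proofgeom}. Theorem \ref{sharp} is proved in Section \ref{proofsharp}.

\section{Background and notation}\label{background}
We write $\piq_k$ for $\pi_k\otimes\Q$ and $I=[0,1]$. Fibers, pullbacks, quotients and mapping spaces are meant in the homotopy invariant sense.

\subsection{Smoothing theory}
For a Euclidean vector bundle $\xi$, let $\cB(\xi)$ be the bundle with fibers $\Top(\xi_x)/\On(\xi_x)$. Its sections are the vector bundle structures on the topological bundle underlying $\xi$. For $k\geq1$ we have Morlet's isomorphism $\mu$ \cite{BuL1} and a connecting map $d_*$:
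\[
\pi_k\Sect\cB(TM)\xleftarrow[\cong]{\ \mu\ }\pi_k\big(\Top_0(M)/\Diff_0(M)\big)\xrightarrow{\ d_*\ }\pi_{k-1}\Diff_0(M).
\]
The functor $V\mapsto\Top(V)/\On(V)$ has a first Taylor approximation $T_1(V)$ \cite{Wei1}, which lies in a natural fiber sequence
\begin{equation}\label{taylor}
\Omega^\infty\big((S^V\wedge\Theta)_{h\On(1)}\big)\to T_1(V)\to\Top/\On .
\end{equation}
Here $\On(1)$ acts on $V$ by the sign. The homotopy groups of $\Top/\On$ are finite. The group $\piq_k\Theta$ is $\Q$, with the sign action, for $k=4,8,\dots$, and is zero otherwise.

Let $C(X)$ be the space of smooth concordances of $X$. Krannich and Randal-Williams \cite[Theorems A and C, Corollary B, \S1]{KRW} prove the following for $e\geq10$.
\begin{itemize}
\item[(D1)] If $e$ is even, $\Top(e)/\On(e)$ is rationally $(2e-2)$-connected.
\item[(D2)] The stabilization $C(D^e)\to C(D^{e+1})$ is rationally $(e-4)$-connected. Consequently $\Top(e)/\On(e)\to T_1(\R^e)$ is rationally $(2e-3)$-connected.
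\item[(D3)] $\piq_kB\Top(e)\to\piq_kB\Top$ is onto for $k\leq5\lfloor e/2\rfloor-5$.
\end{itemize}

\subsection{Concordances}
Let $X$ be a compact smooth manifold of dimension $e\geq 10$. The moduli space of $s$-cobordisms on $X$ is $H(X)=BC(X)$. The colimit of the stabilization maps $\sigma:H(X)\to H(X\times I)$ is a homotopy functor $\cH(X)$ \cite{Hat}. An element of $\piq_kH(X)$ is \emph{stably trivial} if it vanishes in $\piq_k\cH(X)$. These elements form the image of
\[
U_k(X)=\piq_{k+1}(\cH(X),H(X)).
\]
Topological versions carry the superscript $\Top$.
\begin{itemize}
\item[(C1)] If $e\geq11$, then $H(X)\to\cH(X)$ is $3$-connected \cite{Igu}.
\item[(C2)] Let $X'$ be obtained from $X$ by attaching handles of index at least $r\geq3$. Then $C(X')/C(X)$ is $(r-3)$-connected and its stabilization map is $(e+r-5)$-connected. Attaching a further, disjoint, set of $r$-handles to $X$ and $X'$ changes it by a $(2r-4)$-connected map. See \cite[Theorem A, Remark 1.1, \S2]{GKK}; the last assertion is Morlet's disjunction lemma. In particular $U_k(X)\cong U_k(X')$ for $k\leq e-4$.
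\item[(C3)] $U_k(X)\cong U_k^{\Top}(X)$ for $k\leq e-4$. Indeed, by \cite{BuL2} the fiber of $H(X)\to H^{\Top}(X)$ is a space of sections of a bundle over $X$ with $e$-connected fibers. On it, stabilization is induced by a fiberwise map whose $e$-fold loop map is $H(D^e)\to H(D^{e+1})$. So it is rationally $(e-3)$-connected by (D2).
\item[(C4)] There is a spectral sequence $E^1_{pq}=\pi_qC(X\times I^p)\Rightarrow\pi_{p+q+1}\big(\widetilde{\Diff}_\partial(X)/\Diff_\partial(X)\big)$, where the tilde denotes block automorphisms \cite[\S2]{Hat}. It has a topological version, and a relative version for codimension zero inclusions.
\end{itemize}

\subsection{Surgery}
Suppose that $X$ is connected and that $\Gamma=\pi_1X$ has $\mathrm{Wh}(\Gamma)=\widetilde K_0(\Z\Gamma)=0$. Write $L_*(\Gamma)$ for the surgery obstruction groups, with the orientation character $w$ of $X$. By a \emph{normal map} $W\to X$ we mean a stable bundle map $TW\to TX$ that is the identity over $\partial W=\partial X$. Let $\cS(X)$ be the moduli space of normal maps that are homotopy equivalences. There is a fiber sequence
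\begin{equation}\label{abc}
\Omega\cS(X)\xrightarrow{\gamma}\cS(X\times I)\xrightarrow{\alpha}H(X)\xrightarrow{\beta}\cS(X),
\end{equation}
where $\beta$ takes the far end of a cobordism.

The map from $\cS(X)$ to its block version $\widetilde\cS(X)$ has fiber $\widetilde{\Diff}_\partial(X)/\Diff_\partial(X)$. By tangential surgery \cite{Wall,MTW}, $\widetilde\cS(X)$ is the fiber of the surgery obstruction map from $\Map_*(X/\partial X,G)$, which has finite homotopy groups, to a space with homotopy groups $L_{e+*}(\Gamma)$. So for $k\geq2$,
\begin{equation}\label{surgery}
\piq_0\cS(X\times I^k)=\piq_k\widetilde\cS(X)\cong L_{e+k+1}(\Gamma)\otimes\Q .
\end{equation}

For $M$ as in Theorem \ref{top} and $\Gamma=\pi_1M$, we use these standard consequences of the Farrell--Jones conjectures \cite{FH,LR}.
\begin{itemize}
\item[(FJ)] $\mathrm{Wh}(\Gamma)=\widetilde K_0(\Z\Gamma)=0$, each $L_k(\Gamma)$ is finitely generated, $\piq_*\cH^{\Top}(M)=0$, and $\pi_k\widetilde{\Top}(M)=0$ for $k\geq2$.
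\end{itemize}

\section{Outline of the proof of Theorem \ref{main}}\label{outline}

\begin{lemma}\label{geom}
Let $(M,g)$ be as in Theorem \ref{main}. For $3\leq k\leq n-4$, the map $\Phi^g_*\circ d_*$ is injective on $\piq_k\big(\Top_0(M)/\Diff_0(M)\big)$.
\end{lemma}

\begin{propo}\label{key}
Let $N=N''\times I^3$ be a compact connected smooth $2m$-manifold, $m\geq5$, with the homotopy type of a $2$-complex. Suppose that $\Gamma=\pi_1N$ has $\mathrm{Wh}(\Gamma)=\widetilde K_0(\Z\Gamma)=0$.
\begin{enumerate}
\item[(a)] If $3\leq k\leq2m-4$ and $y\in\piq_kH(N)$ is stably trivial, then $\beta y=0$.
\item[(b)] If $3\leq k\leq 2m-3$, then
\[
J_k=\{x\in\piq_k\cS(N\times I):\alpha x\text{ is stably trivial}\}
\]
has dimension at most that of $L_{2m+k+2}(\Gamma)\otimes\Q$.
\end{enumerate}
\end{propo}

\begin{proof}[\textbf{Proof of Theorem \ref{top} assuming Proposition \ref{key}}]
Let $P_0\subset M$ be the union of the handles of index at most $2$ in a handle decomposition. By general position, $P_0$ is the product of a manifold with $I^4$. Put $P_j=P_0\times I^j$. By (C2), (C3) and (FJ), the natural map is an isomorphism
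\begin{equation}\label{U}
U_k(P_j)\cong\piq_kH^{\Top}(M\times I^j)\qquad(k\leq n-4,\ j\geq0).
\end{equation}
We show that these groups vanish. The theorem then follows from (C4) and (FJ).

They vanish for $k\leq2$ by (C1), and for fixed $k$ and large $j$ by \cite{Igu}. So fix $3\leq k\leq n-4$ and $j$, and assume that $U_{k'}(P_{j'})=0$ whenever $k'<k$, or $k'=k$ and $j'>j$. Write $P=P_j$ and $X=M\times I^j$.

By (C4), (FJ) and the inductive hypothesis, $\piq_kB\Top_\partial(X\times I)=0$. Hence $\piq_kH^{\Top}(X)$ injects into $\piq_kB\Top_\partial(X)$. The resulting injection of $U_k(P)$ into $\piq_kB\Top_\partial(X)$ factors through $\beta:\piq_kH(P)\to\piq_k\cS(P)$. So it suffices to prove that $\beta y=0$ for every stably trivial $y\in\piq_kH(P)$. If $\dim P$ is even, this is Proposition \ref{key}(a).

Suppose that $\dim P=2m+1$, and write $P=N\times I$. Then $k\leq2m-3$. We make two claims.

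\emph{The map $\gamma^k:J_k\to\piq_0\cS(P\times I^k)$ is injective.} Let $\rho$ be the reflection of an interval factor of $N$. It acts on the sequences \eqref{abc} for all $N\times I^l$, and is isotopic there to the reflection of any other interval factor. It acts trivially on $\pi_*\cH$, so its $(-1)$-eigenspace in $\piq_*H$ consists of stably trivial elements. Thus $J_k$ contains the $(-1)$-eigenspace of $\piq_k\cS(P)$. Moreover, by the inductive hypothesis, the $(-1)$-eigenspace of $\piq_{k'}H(P\times I^l)$ is zero for $k'<k$. By exactness, $\gamma^k$ is onto on $(-1)$-eigenspaces. But $\rho$ acts by $-1$ on all of $\pi_0\cS(P\times I^k)=\pi_k\widetilde\cS(P)$, since a reflection of $I^k$ does. So $\gamma^k$ maps $J_k$ onto $\piq_0\cS(P\times I^k)$, which is $L_{2m+k+2}(\Gamma)\otimes\Q$ by \eqref{surgery}. This space is finite dimensional, and the claim follows from Proposition \ref{key}(b).

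\emph{The element $\beta y$ lies in $J_k$.} Represent a multiple of $y$ by a family of concordances $F$ of $P$, with top $F_1\in\Diff_\partial(P)\subset C(N)$. Let $r$ reflect the concordance coordinate. The dual concordances $\bar F=(F_1^{-1}\times\mathrm{id})\,rFr$ define a class $\bar y$. The top of $\sigma F$ consists of $F$ and its mirror image side by side, so $\alpha\beta\sigma y=y+\bar y$. Since $U_k(P\times I)=0$, we have $\sigma y=0$, and therefore $\bar y=-y$.

Let $C'$ be the group of diffeomorphisms of $N\times I\times I$ that are the identity near $N\times0\times I$ and near $\partial N\times I\times I$. Rotating the square $I\times I$ identifies $C'$ with $C(P)$ up to homotopy. Under this identification the inclusion $C(P)\subset C'$ becomes the identity, the map $C(N)\to C'$ given by product with $I$ becomes $\sigma$, and conjugation by $r$ becomes $\rho$. The equation $F_1\times\mathrm{id}=rFr\,\bar F^{-1}$ in $C'$ now gives
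\[
\sigma\alpha\beta y=\rho y-\bar y=\rho y+y.
\]
The right side is stably trivial. Hence so is $\alpha\beta y$, as claimed.

Since $\gamma\beta y=0$ by exactness, the two claims give $\beta y=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} and Corollary \ref{coro} assuming Lemma \ref{geom} and Proposition \ref{key}}]
The manifold $M$ is aspherical. Let $k=i+1\leq n-4$. By Theorem \ref{top}, $d_*$ is rationally onto $\pi_i\Diff_0(M)$. Lemma \ref{geom} then shows that, rationally, $d_*$ is bijective and $\Phi^g_*$ is injective.

By (D2) and \eqref{taylor},
\begin{equation}\label{linear}
\piq_k\Sect\cB(TM)\cong\big(\piq_k\Sect(S^{TM}\wedge\Theta)\big)_{\On(1)}\qquad(2\leq k\leq n-4).
\end{equation}
Atiyah duality identifies the spectrum of sections on the right with $M_+\wedge\Theta$, and $\On(1)$ acts on its rational homotopy by $(-1)^{n+1}$. This gives the formula in the corollary. The last assertion follows from \eqref{fibration}.
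\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofkey}
In this section and in the Appendix, $g$ is a nonnegative integer. All cobordisms are products over $\partial N$, and all manifolds and cobordisms in our moduli spaces carry a stable bundle map to $TN$.

\subsection{Four moduli spaces}
Let $Q_g\subset N\times[0,1)$ be the union of a collar of $N\times0$ and $g$ standard trivial $m$-handles, with the bundle map given by the projection. It is a cobordism from $N$ to $N_g=N\#g(S^m\times S^m)$. The surgery kernel of $N_g\to N$ is a hyperbolic $(-1)^m$-quadratic form over $\Z\Gamma$. It has a basis $a_1,b_1,\dots,a_g,b_g$, where the $b_i$ bound the cocores of the handles. Let $G_g$ be its isometry group, and $G'_g\subset G_g$ the stabilizer of the Lagrangian spanned by the $b_i$.

Let $\cM_g$ be the moduli space of $m$-connected normal maps $W\to N$ whose kernel form is isomorphic to this one. Let $\cP_g$ be the component of $Q_g$ in the moduli space of cobordisms starting at $N$, with variable far end. Let $\cN_g$ be the classifying space of the topological category whose space of objects is $\cM_g$ and whose morphisms are $h$-cobordisms. This category acts on $\cP_g$ by gluing; let $\cE_g$ be the quotient. As $h$-cobordisms are invertible, taking the far end gives a cartesian square
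\begin{equation}\label{square}
\begin{CD}
\cP_g@>>>\cE_g\\
@VVV@VVV\\
\cM_g@>>>\cN_g
\end{CD}
\end{equation}
with horizontal fibers $H(N_g)$ at the base points, and $\Omega\cN_g$ is the moduli space of $h$-cobordisms from $N_g$ to itself. In particular
\[
\cP_0=H(N),\qquad\cM_0=\cS(N),\qquad\cE_0\simeq *,\qquad\Omega\cN_0\simeq\cS(N\times I).
\]
For $g=0$ the left vertical map is $\beta$, and the connecting map of the bottom row is $\alpha$.

\begin{lemma}\label{retract}
The map $\pi_k\cN_0\to\pi_k\cN_g$ is injective for $k\geq2$.
\end{lemma}
\begin{proof}
The closure $Q'_g$ of $(N\times I)\setminus Q_g$ is a cobordism from $N_g$ to $N$. On identity components, $W\mapsto Q_g\cup W\cup Q_g'$ is a left homotopy inverse of $\Omega\cN_0\to\Omega\cN_g$.
\end{proof}

Let $\cX$ be any of the four families in \eqref{square}. Juxtaposition in the factor $I^3$ of $N$ makes $\coprod_g\cX_g$ an algebra over the little $3$-cubes operad. Multiplication by $N_1$ or $Q_1$ gives the maps $\cX_g\to\cX_{g+1}$. Let $\cX_\infty$ be their telescope and $\cX^+$ its componentwise plus construction. We use the same notation for other sequences of spaces.

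The monoid $\cX_0$ is grouplike. Put $\bar\cX_g=\cX_g/\!\!/\cX_0$, which is connected by Lemma \ref{fiber} below. By the group completion theorem \cite{RW}, $\cX^+$ is the genus zero part of the group completion of $\coprod_g\cX_g$, and the acyclic map $\cX_\infty\to\cX^+$ is $\cX_0$-equivariant. Passing to quotients identifies $\bar\cX^+$ with the fiber of the double loop map $B\cX_0\to B\cX^+$. So $\bar\cX^+$ is an $H$-space, and there is an exact sequence
\begin{equation}\label{weiss}
\pi_{k+1}\cX^+\to\pi_{k+1}\bar\cX^+\xrightarrow{\partial}\pi_k\cX_0\to\pi_k\cX^+ ,
\end{equation}
compatible with that of the fibration $\cX_0\to\cX_g\to\bar\cX_g$.

Let $B_e=N\times_{B\On}B\On(e)$, with its $e$-plane bundle $\theta_e$. Our bundle data on an $e$-manifold are the same as a $\theta_e$-structure. Since $N_g\to B_{2m}$ is $m$-connected, the theorem of Galatius and Randal-Williams \cite[Theorem 1.5]{GRW} identifies each component of $\cM^+$ with a component of $\Omega^\infty$ of the Thom spectrum of $-\theta_{2m}$.

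Moreover, $Q_g\cup_{N_g}B_{2m}\to B_{2m+1}$ is $(m+1)$-connected and the pair $(B_{2m+1},B_{2m})$ is $1$-connected. Under these conditions the theorem of Fernandes \cite[Theorem B]{Fer} identifies $\cP^+$ with a component of $\Omega^\infty$ of the cofiber of $\Sigma^{-1}B_{2m}^{-\theta_{2m}}\to B_{2m+1}^{-\theta_{2m+1}}$. This cofiber is $\Sigma^\infty(B_{2m+1})_+$, because $B_{2m}$ is the sphere bundle of $\theta_{2m+1}$.

In degrees up to $4m+2$, the spaces $\On/\On(2m)$ and $\On/\On(2m+1)$ have the rational homology of $S^{2m}$ and of a point respectively. As $N$ is homotopy equivalent to a $2$-complex, we conclude that
\begin{equation}\label{vanish}
\piq_k\cM^+=\piq_k\cP^+=0\qquad(3\leq k\leq 2m).
\end{equation}

\subsection{Comparison with hermitian $K$-theory}
Let $R=C_*(\Omega N;\Z)$, with its $w$-twisted involution, and let $\Lambda=H_*(\Omega N;\Q)$. Consider the classifying space of the automorphisms of the hyperbolic $(-1)^m$-hermitian form of rank $2g$ over $R\otimes\Q$. Its fundamental group is the isometry group over $\Q\Gamma$. Pull it back along the inclusion of $G_g$ into this group, and call the result $\cU_g$. Define $\cV_g\to\cU_g$ in the same way from $G_g'$ and the automorphisms of the form together with its Lagrangian.

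These automorphism spaces are fibers of orbit maps from automorphisms of modules to forms. On homotopy groups the orbit maps are the surjections $\theta\mapsto\theta+\theta^*$. So $\pi_1\cU_g=G_g$ and $\pi_1\cV_g=G'_g$, while for $k\geq1$ the group $\pi_{k+1}\cU_g$ consists of the skew-adjoint matrices $\theta\in M_{2g}(\Lambda_k)$, and $\pi_{k+1}\cV_g$ of those that also preserve the Lagrangian.

\begin{lemma}\label{algebra}
The spaces $\cU^+$ and $\cV^+$ are $H$-spaces. For $k\geq2$, dividing by the Lagrangian induces an isomorphism $\piq_k\cV^+\cong\piq_kA(N)$ with Waldhausen's $A$-theory, and the cokernel of $\piq_k\cV^+\to\piq_k\cU^+$ embeds in $L_{2m+k}(\Gamma)\otimes\Q$.
\end{lemma}
\begin{proof}
The first assertion is the group completion theorem for orthogonal sum. The classifying space of the automorphisms of the hyperbolic \emph{quadratic} form over $R$ maps to $\cU_g$. This map is onto on $\pi_1$, with torsion abelian kernel, and rationalizes the higher homotopy groups. So it is a rational homology equivalence. The same holds with Lagrangians.

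The weight theorem of Hebestreit and Steimle \cite{HS} concerns a Poincar\'e category with an exhaustive weight structure, such that the duality preserves the heart and the quadratic functor is connective on the heart. It says that the group completion of the space of Poincar\'e objects in the heart is the Grothendieck--Witt space. We apply it to perfect $R$-modules with the $(-1)^m$-quadratic structure, whose heart consists of the projective modules, and to the associated metabolic category, whose heart consists of the split injections of projective modules. In both cases the free hyperbolic objects are cofinal.

By \cite{CDH}, the Grothendieck--Witt space of the metabolic category is $K(R)$, its map to $GW(R)$ is the hyperbolic map, and there is a fiber sequence $K(R)_{hC_2}\to GW(R)\to L(R)$. Finally, $A(N)\to K(R)$ is a rational isomorphism in positive degrees, and $L_k(R)\cong L_{2m+k}(\Gamma)$ because quadratic $L$-theory of a connective ring depends only on $\pi_0$ \cite{CDH}.
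\end{proof}

Let $\cA_g$ be the classifying space of the homotopy automorphisms of $N_g$, under $\partial N$ and over $N$, that act on the kernel by an element of $G_g$. Define $\cA_g'$ likewise from $G'_g$ and the pair $(Q_g,N_g)$, keeping the near end $N$ fixed. Passing to homotopy types, and then to the reduced rational chains on the fiber over $N$ with their intersection form, gives a diagram compatible with stabilization:
\[
\begin{CD}
\cP_g@>>>\cE_g@>>>\cA'_g@>>>\cV_g\\
@VVV@VVV@VVV@VVV\\
\cM_g@>>>\cN_g@>>>\cA_g@>>>\cU_g.
\end{CD}
\]
The maps to $\cA_g$ respect juxtaposition, and $\cA_0$ is contractible. We therefore obtain maps
\[
\kappa:\bar\cM_g\to\cU_g,\qquad\kappa:\bar\cN_g\to\cU_g,\qquad\kappa:\bar\cE_g\simeq\cE_g\to\cV_g .
\]
Put $\varepsilon=1$ in the first case and $\varepsilon=0$ in the other two.

\begin{lemma}\label{fiber}
There is an element $\iota\in\pi_1\cP_g$ mapping to $-1\in G'_g$. Call a rational vector space on which $\iota$ acts \emph{odd} if $\iota+1$ is nilpotent on it. In each of the three cases the fiber $F$ of $\kappa$ is connected, $\pi_1F$ is locally finite, and $\piq_kF$ is zero for $2\leq k<m-\varepsilon$ and odd for $2\leq k<2m-1-\varepsilon$.
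\end{lemma}

The proof is deferred to the Appendix.

\begin{lemma}\label{compare}
Let $s=2m-1-\varepsilon$. In each of the three cases, the map induced by $\kappa$ on $\piq_k\bar\cX^+$ is bijective for $k<s$ and surjective for $k=s$. For $\cX=\cN$, its kernel in degree $s$ lies in the image of $\piq_s\bar\cN_\infty$.
\end{lemma}
\begin{proof}
We write $\cU$ for the target in all three cases. The central element $-1\in\pi_1\cU_g$ has finite order and acts trivially on the higher homotopy groups. So it acts trivially on the rational homology of the universal cover. A central element acts as the identity on the homology of a group with any coefficients. The spectral sequence of the universal cover now shows that $H_*(\cU_g;T)=0$ for every odd module $T$.

As $\pi_1F$ is locally finite, $H_*(F;\Q)$ is a quotient of the rational homology of the universal cover of $F$. By the rational Hurewicz theorem, $\piq_kF\to H_k(F;\Q)$ is onto for $2\leq k<2(m-\varepsilon)$. Hence $\widetilde H_k(F;\Q)$ is odd for $k<s$. The Serre spectral sequence gives $H_k(\cU_g,\bar\cX_g;\Q)=0$ for $k\leq s$, and shows that $H_{s+1}(\cU_g,\bar\cX_g;\Q)$ is a quotient of $H_s(F;\Q)$. If $\varepsilon=0$, then $s<2m$, so this group is a quotient of $\piq_sF=\piq_{s+1}(\cU_g,\bar\cX_g)$.

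Let $g\to\infty$ and take plus constructions. Since $\bar\cX^+$ and $\cU^+$ are $H$-spaces, the first assertion follows. The Hurewicz theorem then identifies $H_{s+1}(\cU^+,\bar\cX^+;\Q)$ with the $\pi_1$-coinvariants of $\piq_{s+1}(\cU^+,\bar\cX^+)$. The boundary map to $\piq_s\bar\cX^+$ factors through these coinvariants, because $\bar\cX^+$ is simple. For $\varepsilon=0$ its image therefore comes from $\piq_s\bar\cX_\infty$.
\end{proof}

\subsection{Stably trivial classes}

\begin{lemma}\label{dww}
Let $3\leq k\leq 2m-3$. A stably trivial element $y\in\piq_kH(N)=\piq_{k+1}(\cE_0,\cP_0)$ maps to zero in $\piq_{k+1}(\cE^+,\cP^+)$.
\end{lemma}
\begin{proof}
Regarding a cobordism as a retractive space over $N$ defines $\chi:\cE^+\to A(N)$. By Lemmas \ref{algebra} and \ref{compare}, $\chi$ is bijective on $\piq_{k+1}$. Together with \eqref{vanish} this gives
\[
\piq_{k+1}(\cE^+,\cP^+)\cong\piq_{k+1}(A(N),\cP^+)\cong\piq_{k+1}A(N).
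\]
Let $z$ be the image of $y$ in the last group.

Choose $l$ with $\sigma^ly=0$. Let $\cP_{l,g}$ be the moduli space of $Q_g\times I^l$, viewed as a cobordism starting at $N\times I^l$. Product with $I^l$ gives maps $\cP_g\to\cP_{l,g}$ that do not change the retractive space, and for $g=0$ this map is $\sigma^l$. Hence $y$ vanishes in $\piq_{k+1}(A(N),\cP_l^+)$, and $z$ comes from $\piq_{k+1}\cP_l^+$.

By the smooth index theorem \cite[Theorem 8.5]{DWW}, the $A$-theory characteristic of a bundle of compact smooth manifolds mapping to $N$ factors up to homotopy through the infinite loop map $\Omega^\infty\Sigma^\infty N_+\to A(N)$. On $\cP_{l,g}$ this characteristic differs from $\chi$ by a constant. So the Hurewicz image of $z$ lies in the subalgebra of the Pontryagin ring generated by classes of degree at most $2$. A nonzero rational homotopy class of an infinite loop space is indecomposable, and hence $z=0$.
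\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{key}}]
(a) By \eqref{weiss}, \eqref{vanish} and Lemma \ref{compare},
\[
\piq_k\cM_0\cong\piq_{k+1}(\bar\cM^+,\cM^+)\cong\piq_{k+1}(\cU^+,\cM^+),
\]
since $k+1<2m-2$. Under this isomorphism $\beta y$ is the image of $y$ under the map of pairs $(\cE^+,\cP^+)\to(\cU^+,\cM^+)$. It vanishes by Lemma \ref{dww}.

(b) Regard $x\in J_k$ as an element of $\piq_{k+1}\cN_0$. Its image in $\piq_{k+1}(\cN_0,\cM_0)\cong\piq_{k+1}(\cE_0,\cP_0)$ is $\pm\alpha x$. By Lemma \ref{dww}, $x$ vanishes in $\piq_{k+1}(\cN^+,\cM^+)$, and by \eqref{vanish} it then vanishes in $\piq_{k+1}\cN^+$. So \eqref{weiss} shows that $J_k$ lies in the image of
\[
\partial:\piq_{k+2}\bar\cN^+\to\piq_{k+1}\cN_0 .
\]
As $k+2\leq2m-1$, the map $\kappa:\piq_{k+2}\bar\cN^+\to\piq_{k+2}\cU^+$ is onto. It is bijective if $k<2m-3$. If $k=2m-3$, its kernel comes from $\piq_{k+2}\bar\cN_\infty$, on which $\partial$ vanishes by Lemma \ref{retract}. In either case $\partial$ factors through $\piq_{k+2}\cU^+$.

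Furthermore, $\partial$ kills the image of $\piq_{k+2}\cE^+$, because $\cE^+\to\bar\cN^+$ factors through $\cN^+$. By Lemma \ref{compare}, $\piq_{k+2}\cE^+$ maps onto $\piq_{k+2}\cV^+$. So the image of $\partial$ is a quotient of the cokernel of $\piq_{k+2}\cV^+\to\piq_{k+2}\cU^+$, and Lemma \ref{algebra} gives the bound.
\end{proof}

\section{Proof of Lemma \ref{geom}}\label{proofgeom}
Let $\Gamma=\pi_1M$, and let $\overline M=\widetilde M\cup\partial\Gamma$ be the Gromov compactification of the universal cover. It is a finite dimensional compact absolute retract in which $\partial\Gamma$ is a $Z$-set \cite{BM}.

In a compact family of metrics without conjugate points, the geodesics in $\widetilde M$ are minimizing, and hence are uniform quasi-geodesics for a word metric. By the stability of quasi-geodesics, each exponential map $T_x\widetilde M\to\widetilde M$ extends to a continuous map $D^n\to\overline M$ on the radial compactification. The extension depends continuously on $x$ and on the metric. We do not assume that it is injective on the boundary.

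Put $q=n+4$, $Z=\overline M\times D^4$, $Z^\circ=\widetilde M\times\operatorname{int}D^4$ and $\partial Z=Z\setminus Z^\circ$. Let $\cR$ be the space of maps $D^q\to Z$ that restrict to a homeomorphism $\operatorname{int}D^q\to Z^\circ$. It is nonempty by the previous paragraph.

\begin{lemma}\label{celllike}
The space $Z$ is homeomorphic to $D^q$, and the inclusion of the space of homeomorphisms $D^q\to Z$ into $\cR$ is a weak equivalence.
\end{lemma}
\begin{proof}
Let $f\in\cR$. It maps $S^{q-1}$ onto the $Z$-set $\partial Z$. For an open set $O\subset Z$, both $f^{-1}O$ and $O$ are homotopy equivalent to $O\cap Z^\circ$, so $f^{-1}O\to O$ is a homotopy equivalence. Thus $f$ is cell-like, and so is $f|S^{q-1}$.

The same argument applies to $D^n\to\overline M$. It shows that $\partial\Gamma$ and $\overline M\cup(\partial\Gamma\times[0,1))$ are finite dimensional cell-like images of manifolds. The product of such a space with $\R^2$ is a manifold, by theorems of Edwards and Daverman \cite[\S\S24, 26]{Dav}. Since $\partial Z$ is locally the product of one of these two spaces with $\R^4$ or $\R^3$, it is a manifold. By \cite{Sie}, $f|S^{q-1}$ is then a uniform limit of homeomorphisms.

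The homeomorphism group of a compact manifold is locally contractible \cite{EK}. It is uniformly so in the supremum metric, which is invariant under precomposition. We also use the following fact \cite{EW}: if a dense subspace of a metric space is uniformly locally contractible, then every map from a finite complex admits a homotopy that enters the subspace instantly.

So there is a path of maps $f_t:S^{q-1}\to\partial Z$ with $f_1=f|S^{q-1}$ and $f_t$ a homeomorphism for $t<1$. The map $tx\mapsto(t,f_t(x))$ from $D^q$ onto the cone on $\partial Z$ has the same point inverses as $f$. It therefore identifies $Z$ with this cone, which is a disc. It also exhibits $f$ as the limit, for $u\to1$, of the homeomorphisms $tx\mapsto(t,f_{ut}(x))$. Hence the homeomorphisms are dense in $\cR$, and the same fact finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{geom}}]
If $n$ is even, $\piq_k\Sect\cB(TM)=0$ by (D1). So let $n$ be odd, and let $y\in\pi_k(\Top_0(M)/\Diff_0(M))$ satisfy $\Phi^g_*d_*y=0$. We must show that $y$ has finite order.

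The class $y$ gives a smooth $M$-bundle over $S^k$ with a topological trivialization. By assumption its fibers carry metrics without conjugate points, with $g$ over the base point. Their exponential maps give an $S^k$-family of vector bundle structures on the topological $\R^n$-bundle $\widetilde M\times_\Gamma\widetilde M\to M$. This family represents $\mu(y)$. Taking products with $TS^4$, we obtain a class
\[
y'\in\pi_k\Sect\cB(TM\times TS^4).
\]

The bundle $(\widetilde M\times_\Gamma\overline M)\times D(TS^4)$ over $M\times S^4$ has fiber $Z$. Let $\mathcal D$ be the associated bundle with fiber $\cR/\On(q)$. Restriction to interiors maps $\mathcal D$ to $\cB(TM\times TS^4)$. Fix an $\On(n)\times\On(4)$-equivariant homeomorphism $D^q\cong D^n\times D^4$. Take it, and all radial identifications of open discs with Euclidean spaces, to be the identity near the origin. Then the extended exponential maps lift $y'$ to $\pi_k\Sect\mathcal D$.

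By Lemma \ref{celllike} and the Alexander trick,
\[
\cR/\On(q)\simeq\Top(D^q)/\On(q)\simeq\Top(S^{q-1})/\On(q)\simeq\Top(q-1)/\On(q-1).
\]
This space is simply connected, and it is rationally $(2q-4)$-connected by (D1). The base has dimension $q$, so $\piq_k\Sect\mathcal D=0$. Thus $y'$ has finite order.

It remains to see that $\mu(y)\mapsto y'$ is rationally injective. By the naturality of \eqref{taylor}, and by \eqref{linear}, it suffices to check that
\[
\piq_k\Sect(S^{TM}\wedge\Theta)\to\piq_k\Sect(S^{TM\times TS^4}\wedge\Theta)
\]
is injective. This map is the product with the zero section of $S^{TS^4}$. Under Atiyah duality, its composite with the projection $(M\times S^4)_+\wedge\Theta\to M_+\wedge\Theta$ is multiplication by the Euler characteristic of $S^4$, which is $2$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}
Let $m=\lfloor n/2\rfloor$ and $k=i+1=4m-1-n$. By (D3) there is $\zeta\in\pi_{4m}B\Top(n-1)$ on which the Pontryagin class $p_m$ is nonzero. Its boundary lies in
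\[
\pi_{4m-1}\big(\Top(n-1)/\On(n-1)\big)\cong\pi_k\Diff_\partial(D^{n-1}).
\]
Represent it by a smooth based family $\phi_z$, $z\in S^k$, extended by the identity to $S^{n-1}$.

\emph{The bundle.} Let $h$ be the round metric on $S^{n-1}$. Let $h_{z,t}$, $1\leq t\leq2$, be a smooth convex interpolation from $h$ to $\phi_z^*h$ that is constant near the ends. As $\ell\to\infty$, the sectional curvatures of
\[
dr^2+\sinh^2(r)\,h_{z,r/\ell}\qquad(\ell\leq r\leq2\ell)
\]
tend to $-1$ uniformly \cite{FJ,FO1}. Indeed, after rescaling coordinates on the sphere, these metrics converge locally in $C^2$ to $dt^2+e^{2t}|dx|^2$. Fix $\ell$ for which the curvatures are negative.

By residual finiteness, there is a closed oriented hyperbolic $n$-manifold $(M,g)$ of injectivity radius greater than $2\ell$. Cut $M$ along a sphere of radius $2\ell$, reglue by $\phi_z$, and use the above metric on the annulus. This gives a negatively curved bundle over $S^k$ with metric $g$ at the base point. The Alexander isotopy of $\phi_z$ trivializes it topologically. We obtain $y\in\pi_k(\Top_0(M)/\Diff_0(M))$ with $\Phi^g_*d_*y=0$ in $\pi_i\metneg(M)$. By \cite[\S1]{BuL1}, $\mu(y)$ is supported in a disc, where up to sign it is the image of $\partial\zeta$ in $\pi_{k+n}(\Top(n)/\On(n))$.

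\emph{The class $y$ has infinite order.} For even $n$, let $E\in H^{4m}(B\mathrm{STop}(n);\Q)$ be the square of the Euler class. For odd $n$, let $E$ be the class of \cite[\S1]{KRW}, which restricts to that square on $B\mathrm{STop}(n-1)$. In both cases $p_m-E$ vanishes on $B\mathrm{SO}(n)$, and it is nonzero on $\zeta$ because squares vanish on spheres.

The total space of $\cB(TM)$ is the pullback of $M\to B\mathrm{SO}(n)\to B\mathrm{STop}(n)\leftarrow B\mathrm{SO}(n)$. The two resulting trivializations of $p_m-E$ differ by a class $\nu\in H^{4m-1}(\cB(TM);\Q)$, whose restriction to a fiber transgresses to $p_m-E$. The value of $\nu$ on the map $S^k\times M\to\cB(TM)$ given by $\mu(y)$ is therefore $\pm p_m(\zeta)\neq0$. This evaluation is a homomorphism on $\pi_k\Sect\cB(TM)$.

\emph{The map $d_*$ is injective.} It suffices to show that $\Top_0(M)\to\Sect\cB(TM)$ is null-homotopic. Let $\tilde f$ be the $\pi_1M$-equivariant lift of $f\in\Top_0(M)$. The section associated with $f$ assigns to $x$ the linear structure $\tilde f^{-1}\exp_{\tilde f(x)}$ on $\widetilde M$. Sliding $\tilde f(x)$ to $x$ along a geodesic deforms this to $\exp_x\circ\,u_x$, where $u_x=\exp_x^{-1}\tilde f^{-1}\exp_x$. Since $\exp_x^{-1}$ is $1$-Lipschitz, $u_x$ is at bounded distance from the identity. So $v\mapsto t\,u_x(v/t)$ deforms it to the identity as $t\to0$, continuously in $f$ and $x$.

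Thus $d_*y$ is an element of infinite order in the kernel of $\Phi^g_*$.\qed

\section*{Appendix}
Here we prove Lemma \ref{fiber}. We treat fundamental groups first, then the maps $\cA_g\to\cU_g$ and $\cA'_g\to\cV_g$, and finally the fibers over $\cA_g$ and $\cA'_g$.

\begin{lemma}\label{realize}
The spaces $\bar\cM_g$ and $\bar\cN_g$ are connected, and the maps $\pi_1\bar\cM_g\to G_g$ and $\pi_1\cP_g\to G'_g$ are onto.
\end{lemma}
\begin{proof}
Take $W\in\cM_g$ and a hyperbolic basis of its kernel. By \cite[Chapter 5]{Wall}, the basis is represented by disjoint plumbed pairs of embedded spheres, framed compatibly with the normal map. This identifies $W$ with the juxtaposition of some $W_0\in\cM_0$ and $N_g$, and takes the given basis to the standard one. So the fiber of $\bar\cM_g\to BG_g$ is connected. This proves the assertions about $\bar\cM_g$ and $\bar\cN_g$.

Let $u\in G'_g$. The quadratic form vanishes on the span of the $u(a_i)$, so these classes are represented by disjoint compatibly framed spheres in $N_g$. Push the spheres into $Q_g$, thicken them, and join them by tubes to a collar of $N$. We get a self-embedding of $Q_g$ relative to $N$ that preserves the bundle data up to homotopy. It is a homotopy equivalence, since the $u(a_i)$ form a basis modulo the Lagrangian. The spheres have codimension at least $3$, so the complement is an $h$-cobordism, and it is trivial as $\mathrm{Wh}(\Gamma)=0$. The embedding therefore gives a loop in $\cP_g$ that sends $a_i$ to $u(a_i)$. An element of $G'_g$ is determined by its values on the $a_i$.
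\end{proof}

We fix $\iota\in\pi_1\cP_g$ mapping to $-1$. The next lemma extends computations of \cite{BeM,Kra,BRW}.

\begin{lemma}\label{haut}
Let $F''$ be the fiber of $\cA_g\to\cU_g$ or of $\cA'_g\to\cV_g$. Then $\pi_1F''$ is locally finite, and $\piq_kF''$ is zero for $2\leq k<m$ and odd for $2\leq k<2m-1$.
\end{lemma}
\begin{proof}
Write $N=N'\times I$, and identify $N'$ with the face $N'\times1$. The rest of $\partial N$ is homotopy equivalent to $N$. So a space under $\partial N$ and over $N$ amounts to a retractive space over $N$, together with a section over $N'$ that is the zero section on $\partial N'$.

For $N_g$ the retractive space is $N\vee\bigvee_{2g}S^m$, with fiber $Y=(\Omega N)_+\wedge\bigvee_{2g}S^m$. The section is supported in a disc, where it is the sum of Whitehead products $\omega=\sum[a_i,b_i]$. Hence $\Omega\cA_g$ is a union of components of the fiber of
\begin{equation}\label{omega}
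\Map_*\Big(\bigvee\nolimits_{2g}S^m,Y\Big)\xrightarrow{\ \omega^*\ }\Omega^{2m-1}Y\longrightarrow\Sect_\partial(N';Y).
\end{equation}

As $Y$ is a suspension, $\piq_{*+1}Y$ is the free graded Lie algebra $\Lie=\bigoplus_{j\geq1}\Lie_j$ on the free $\Lambda$-module $V$ with basis $a_i,b_i$ in degree $m-1$. Here $j$ is the bracket length. The module $V^{\otimes j}$ is free over the Hopf algebra $\Lambda$, so its summand $\Lie_j$ is projective. Write $\Lie_\Lambda=\Q^w\otimes_\Lambda\Lie$.

We claim that, on rational homotopy in positive degrees, the second map in \eqref{omega} is the projection $\Lie\to\Lie_\Lambda$. To see this, apply the Goodwillie tower of the identity fiberwise. Its $j$-th layer is given by a parametrized spectrum whose rational homotopy is a shift of $\Lie_j$. By Poincar\'e duality for $N'$, the sections of this layer have rational homotopy $\mathrm{Tor}^\Lambda(\Q^w,\Lie_j)=(\Lie_j)_\Lambda$. Sections supported in a disc map onto this group. By induction, the exact sequences of the tower of section spaces are rationally short exact. Finally, the self-map of degree $2$ on the spheres acts by $2^j$ on the $j$-th layer, so it splits the filtration. This proves the claim.

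An element of $\piq_k$ of the first space in \eqref{omega}, $k\geq1$, is a $\Lambda$-linear derivation $\theta$ of $\Lie$ of degree $k$. The map $\omega^*$ sends it to
\[
\theta(\omega)=\sum\big([\theta a_i,b_i]\pm[a_i,\theta b_i]\big)
\]
(compare \cite{BeM}). For $j\geq2$ we have $\Lie_j=[V,\Lie_{j-1}]$, and in $\Lie_\Lambda$ coefficients from $\Lambda$ can be moved across a bracket. So the elements $\theta(\omega)$ exhaust $(\Lie_j)_\Lambda$. The summand $(\Lie_1)_\Lambda$ is concentrated in degree $m-1$ and does not contribute. Thus the composite \eqref{omega} is onto on $\piq_k$ for $k\geq1$. It follows that $\pi_1\cA_g\to G_g$ has torsion abelian kernel, and that
\[
\piq_{k+1}\cA_g=\{\theta\text{ of degree }k:\ \theta(\omega)=0\text{ in }\Lie_\Lambda\}.
\]

This space is graded by the bracket length $j$ of the values of $\theta$ on $V$. The map to $\pi_{k+1}\cU_g$ records the action on homology, so it is the projection to the part $j=1$. That part is exactly $\pi_{k+1}\cU_g$: the element $\omega\in(V\otimes V)_\Lambda$ is dual to the hyperbolic form, so $\theta(\omega)=0$ says that $\theta$ is skew-adjoint. The part of length $j$ vanishes for $k<(j-1)(m-1)$, and $\iota$ acts on it by $(-1)^{j-1}$. This proves the lemma for $\cA_g$.

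For $\cA'_g$ the retractive space is replaced by the map $N\vee\bigvee_{2g}S^m\to N\vee\bigvee_gS^m$ that collapses the $b_i$. This map is split. Its fiber $Y'$ has $\piq_{*+1}Y'=\mathfrak b$, the ideal of $\Lie$ generated by the $\Lambda b_i$. The sequence \eqref{omega} is replaced by
\[
\Map_*\Big(\bigvee\nolimits_gS^m,Y\Big)\times\Map_*\Big(\bigvee\nolimits_gS^m,Y'\Big)\to\Omega^{2m-1}Y'\to\Sect_\partial(N';Y').
\]
By the splitting, on rational homotopy this is the restriction of $\theta\mapsto\theta(\omega)$ to the derivations with $\theta b_i\in\mathfrak b$, with target $\mathfrak b_\Lambda\subset\Lie_\Lambda$. It is again onto, because in length at least $2$ the ideal $\mathfrak b$ is spanned by the $[\Lambda b_i,\Lie]$ and $[\Lambda a_i,\mathfrak b]$. The part $j=1$ of the kernel is $\pi_{k+1}\cV_g$, and we conclude as before.
\end{proof}

\begin{lemma}\label{structure}
Let $(X',X)$ be one of $(N_g,N)$, $(N_g\times I,N\times I)$ and $(Q_g,N_g\times I)$, where in the last case $N_g\times I$ is a collar of the far end. Then $\pi_k(\cS(X'),\cS(X))$ is finite for $1\leq k\leq m-2$. In the first two cases $\piq_k(\cS(X'),\cS(X))$ is odd for $2\leq k\leq2m-3$.
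\end{lemma}
\begin{proof}
In each case $X'$ is obtained from $X$ by attaching handles of index at least $m$. The $L$-groups agree, so the relative homotopy groups of $\widetilde\cS$ are finite. By (C4) it remains to consider the groups
\[
\pi_q\big(C(X'\times I^p),C(X\times I^p)\big),\qquad q\leq k-1.
\]
By (C2) they vanish for $q\leq m-3$, which proves the first assertion.

In the first two cases, let $q\leq2m-4$. By (C2) these groups are stable. So they are the value at $S=\bigvee_{2g}S^m$ of the homotopy functor
\[
S\mapsto\pi_{q+1}\big(\cH(N\vee S),\cH(N)\big).
\]
By the disjunction statement in (C2), on wedges of $m$-spheres this functor takes wedge sums to direct sums. It is therefore additive on morphisms. The diffeomorphism $\iota$ is homotopic relative to $N$ to $\mathrm{id}\vee(-1)$, so it acts by $-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{fiber}}]
The fiber $F$ is connected by Lemma \ref{realize}. There is a fibration $F'\to F\to F''$, where $F'$ is the fiber of $\bar\cX_g$ over $\cA_g$ or $\cA'_g$. Locally finite groups and odd modules are closed under subquotients and extensions. By Lemma \ref{haut}, it suffices to prove the assertions on homotopy groups for $F'$.

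The fiber of $\cM_g\to\cA_g$ is a union of components of $\cS(N_g)$. So for $\cX=\cM$ we have $\pi_kF'=\pi_k(\cS(N_g),\cS(N))$, and Lemma \ref{structure} applies.

The fiber of $\cN_g\to\cA_g$ has loop space $\cS(N_g\times I)$. So for $\cX=\cN$ and $k\geq2$,
\[
\pi_kF'=\pi_{k-1}\big(\cS(N_g\times I),\cS(N\times I)\big).
\]
This is finite for $k<m$ and rationally odd for $k<2m-1$. The group $\pi_1F'$ is a quotient of the one for $\cM$, because $\bar\cM_g\to\bar\cN_g$ has the connected fiber $H(N_g)/\!\!/H(N)$.

For $\cX=\cE$, the space $F'$ maps to the fiber of $\cN_g\to\cA_g$. Since \eqref{square} is cartesian, the fiber of this map is a union of components of $\cS(Q_g)$. Hence
\[
\pi_kF'=\pi_k\big(\cS(Q_g),\cS(N_g\times I)\big),
\]
which is finite for $1\leq k\leq m-2$. Now $N_g\times I$ contains a copy of $Q_g$, made of $N\times I$ and the handles $a_i$. Its complement in $Q_g$ is a collar, since the handles $b_i$ cancel against those attached to $N_g\times I$. So
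\[
\pi_k\big(\cS(N_g\times I),\cS(N\times I)\big)\to\pi_k\big(\cS(Q_g),\cS(N\times I)\big)
\]
is onto. For $k\geq3$, the exact sequence of the triple therefore embeds $\pi_kF'$ equivariantly in $\pi_{k-1}(\cS(N_g\times I),\cS(N\times I))$, and we conclude as for $\cN$.
\end{proof}

{\footnotesize
\begin{thebibliography}{KuRW}
\bibitem[BL]{BL} A. Bartels and W. L\"uck, The Borel conjecture for hyperbolic and CAT(0)-groups, Ann. of Math. 175 (2012).
\bibitem[BLR]{BLR} A. Bartels, W. L\"uck and H. Reich, The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups, Invent. Math. 172 (2008).
\bibitem[BeM]{BeM} A. Berglund and I. Madsen, Rational homotopy theory of automorphisms of manifolds, Acta Math. 224 (2020).
\bibitem[BM]{BM} M. Bestvina and G. Mess, The boundary of negatively curved groups, J. Amer. Math. Soc. 4 (1991).
\bibitem[BuL1]{BuL1} D. Burghelea and R. Lashof, The homotopy type of the space of diffeomorphisms I, Trans. Amer. Math. Soc. 196 (1974).
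\bibitem[BuL2]{BuL2} D. Burghelea and R. Lashof, Stability of concordances and the suspension homomorphism, Ann. of Math. 105 (1977).
\bibitem[BFJ]{BFJ} M. Bustamante, F. T. Farrell and Y. Jiang, Negatively curved bundles in the Igusa stable range, arXiv:1711.11315.
\bibitem[BFJ2]{BFJ2} M. Bustamante, F. T. Farrell and Y. Jiang, On negatively curved bundles with hyperbolic fibers outside the Igusa stable range, arXiv:1711.11404.
\bibitem[BRW]{BRW} M. Bustamante and O. Randal-Williams, On automorphisms of high-dimensional solid tori, Geom. Topol. 28 (2024).
\bibitem[CDH]{CDH} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus and W. Steimle, Hermitian $K$-theory for stable $\infty$-categories II and III, arXiv:2009.07224 and arXiv:2009.07225.
\bibitem[CKW]{CKW} V. Climenhaga, G. Knieper and K. War, Uniqueness of the measure of maximal entropy for geodesic flows on certain manifolds without conjugate points, arXiv:1903.09831.
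\bibitem[Dav]{Dav} R. J. Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.
\bibitem[DWW]{DWW} W. Dwyer, M. Weiss and B. Williams, A parametrized index theorem for the algebraic $K$-theory Euler class, Acta Math. 190 (2003).
\bibitem[EK]{EK} R. D. Edwards and R. C. Kirby, Deformations of spaces of imbeddings, Ann. of Math. 93 (1971).
\bibitem[EW]{EW} S. Eilenberg and R. L. Wilder, Uniform local connectedness and contractibility, Amer. J. Math. 64 (1942).
\bibitem[FG]{FG} F. T. Farrell and A. Gogolev, On bundles that admit fiberwise hyperbolic dynamics, arXiv:1403.4221.
\bibitem[FH]{FH} F. T. Farrell and W. C. Hsiang, On the rational homotopy groups of the diffeomorphism groups of discs, spheres and aspherical manifolds, Proc. Sympos. Pure Math. 32 (1978).
\bibitem[FJ]{FJ} F. T. Farrell and L. E. Jones, Negatively curved manifolds with exotic smooth structures, J. Amer. Math. Soc. 2 (1989).
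\bibitem[FO1]{FO1} F. T. Farrell and P. Ontaneda, The Teichm\"uller space of pinched negatively curved metrics on a hyperbolic manifold is not contractible, Ann. of Math. 170 (2009).
\bibitem[FO2]{FO2} F. T. Farrell and P. Ontaneda, Teichm\"uller spaces and bundles with negatively curved fibers, arXiv:0709.0998.
\bibitem[Fer]{Fer} J. L. Fernandes, Stable moduli spaces of odd-dimensional manifold triads, arXiv:2510.17986.
\bibitem[FME]{FME} J. L. Fernandes and S. Mu\~noz-Ech\'aniz, Diffeomorphism groups of solid tori and the rational pseudoisotopy stable range, arXiv:2602.08140.
\bibitem[GRW]{GRW} S. Galatius and O. Randal-Williams, Homological stability for moduli spaces of high dimensional manifolds II, Ann. of Math. 186 (2017).
\bibitem[GKK]{GKK} T. Goodwillie, M. Krannich and A. Kupers, Stability of concordance embeddings, arXiv:2207.13216.
\bibitem[Hat]{Hat} A. Hatcher, Concordance spaces, higher simple-homotopy theory, and applications, Proc. Sympos. Pure Math. 32 (1978).
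\bibitem[HS]{HS} F. Hebestreit and W. Steimle, Stable moduli spaces of hermitian forms, arXiv:2103.13911.
\bibitem[Igu]{Igu} K. Igusa, The stability theorem for smooth pseudoisotopies, $K$-Theory 2 (1988).
\bibitem[Kra]{Kra} M. Krannich, A homological approach to pseudoisotopy theory I, arXiv:2002.04647.
\bibitem[KRW]{KRW} M. Krannich and O. Randal-Williams, Diffeomorphisms of discs and the second Weiss derivative of $B\Top(-)$, Invent. Math. (2026), arXiv:2109.03500.
\bibitem[KuRW]{KuRW} A. Kupers and O. Randal-Williams, On diffeomorphisms of even-dimensional discs, J. Amer. Math. Soc. 38 (2025).
\bibitem[LR]{LR} W. L\"uck and H. Reich, The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory, in \emph{Handbook of $K$-theory}, Springer, 2005.
\bibitem[MTW]{MTW} I. Madsen, L. R. Taylor and B. Williams, Tangential homotopy equivalences, Comment. Math. Helv. 55 (1980).
\bibitem[RW]{RW} O. Randal-Williams, `Group-completion', local coefficient systems and perfection, Q. J. Math. 64 (2013).
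\bibitem[Sie]{Sie} L. C. Siebenmann, Approximating cellular maps by homeomorphisms, Topology 11 (1972).
\bibitem[Wal]{Wall} C. T. C. Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.
\bibitem[We1]{Wei1} M. Weiss, Orthogonal calculus, Trans. Amer. Math. Soc. 347 (1995).
\bibitem[We2]{Wei2} M. Weiss, Rational Pontryagin classes of Euclidean fiber bundles, Geom. Topol. 25 (2021).
\end{thebibliography}}

\end{document}
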